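\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\DeclareMathOperator{\trd}{tr\,deg}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\chr}{char}

\newcommand{\GG}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\varepsilon}
\newcommand{\fl}[1]{\langle #1\rangle}

\title[Geometries of field extensions via power series]{Combinatorial geometries of field extensions via power series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Combinatorial geometry, full algebraic matroid, transcendental field extension, formal power series.}
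\subjclass[2020]{Primary 03C98, 51D20; Secondary 12F20, 05B35.}

\begin{document}

\begin{abstract}
We give an elementary, self-contained proof of the theorem of Evans, Hrushovski and Gismatullin that a field extension can be reconstructed from its geometry of algebraic dependence. The proof uses Taylor expansions of algebraic functions in place of the group configuration theorem and algebraic groups. It works in all characteristics and needs only transcendence degree at least $3$, rather than $5$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K\subset L$ be a field extension, and let $\GG(L/K)$ be the combinatorial geometry given by algebraic dependence over $K$. We study how the extension can be recovered from this geometry.

In \cite{EH2}, which builds on \cite{EH1}, Evans and Hrushovski recover it when $K$ and $L$ are algebraically closed and $\trd_K(L)\geq5$. Gismatullin \cite[Theorem 4.2]{Gi} extends their result to arbitrary fields under the same bound: the perfect closure of $L$ is interpretable in $\GG(L/K)$, and isomorphisms of geometries come from isomorphisms of perfect closures, uniquely up to Frobenius. For an application to Milnor $K$-theory see \cite{To}. The proof in these papers obtains an algebraic group from the group configuration theorem, identifies the group, and then descends from the algebraic closure of $L$ to $L$. The recent variant of the field configuration in \cite{BY} also rests on the group configuration theorem.

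We prove Gismatullin's theorem directly, using no result of these papers. If $v$ is algebraic over $E(u)$, then moving $u$ to $u+\e$ while $E$ stays fixed moves $v$ by a series in $\e$. Given an isomorphism of geometries, we compute these series on the target side. The translations of $L$ supply compatible local coordinates there. In these coordinates multiplication by $t\in L$ becomes a single series, and its linear coefficient is the image of $t$ under the required field isomorphism. The same series give the interpretation. Three independent elements are enough throughout; as far as we know, the cases of transcendence degree $3$ and $4$ are new.

Several ingredients have earlier sources. Linearizing algebraic dependence by derivations goes back to Ingleton \cite{In}. Frobenius twists are incorporated in \cite{BDP} and by Pendavingh \cite{Pe}, whose coefficients are essentially the leading terms of our series. Composing local branches of curves and extracting a field from their slopes is familiar from web geometry \cite{BB} and from work on Zilber's trichotomy, for example \cite{HS}. Lemma \ref{l:comm} is the classical computation behind Koenigs linearization \cite{Ko}. The tuples $j(x)$ of Section \ref{s:def}, and the plan of computing with them by intersecting lines, are taken from \cite{EH2,Gi}.

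We write $\widehat{F}$ for the algebraic closure and $\widehat{F}^r$ for the perfect closure of a field $F$. Replacing $K\subset L$ by $\widehat{L}^r\cap\widehat{K}\subset\widehat{L}^r$ does not change the geometry. So until Section \ref{s:rec} we assume that \emph{$L$ is perfect, $K$ is relatively algebraically closed in $L$, and $\trd_K(L)\geq3$}, and likewise for $K'\subset L'$.

A \emph{flat} is a relatively algebraically closed subfield of $L$ containing $K$. Flats are perfect. We write $\fl{Y}$ for the least flat containing $Y$. Flats of transcendence degree $1$, $2$, $3$ over $K$ are \emph{points}, \emph{lines} and \emph{planes}, and \emph{independent} means algebraically independent over $K$. The geometry $\GG(L/K)$ is the set of points with the relations $X_0\subseteq\fl{X_1,\dots,X_n}$. An isomorphism of geometries extends to an isomorphism of the lattices of flats. We often use that $L$ is not the union of two proper flats, so that there is an element outside any two lines.

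Section \ref{s:prel} introduces the series. In Section \ref{s:iso} we turn an isomorphism of geometries into a field embedding. Section \ref{s:def}, which is independent of Section \ref{s:iso}, deals with definability. The reconstruction theorem is stated and deduced in Section \ref{s:rec}.

\section{Preliminaries}
\label{s:prel}

Let $p$ be the characteristic exponent of $L$, so $p=1$ in characteristic zero. The ring $\OO=\bigcup_n L[[\e^{1/p^n}]]$ is a perfect local domain with residue field $L$. Let $\Gamma$ be the set of series
\[c_1\e^q+c_2\e^{2q}+\dotsb,\qquad c_i\in L,\quad c_1\neq0,\quad q\in p^{\Z}.\]
It is a group under substitution, generated by $\e^p$ and the subgroup $\Gamma_0$ of series with $q=1$. The \emph{order} $q$ is a homomorphism $\Gamma\to p^{\Z}$, and $f\mapsto f'(0)$ is a homomorphism $\Gamma_0\to L^*$. The series with coefficients in a given flat form a subgroup of $\Gamma$. For $f\in\Gamma$, the symbol $f^{-1}$ means the inverse under substitution.

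Let $E$ be a flat and $u\notin E$. There is a unique $E$-algebra homomorphism
\[\tau_{E,u}\colon\fl{E,u}\longrightarrow\OO\]
which sends $u$ to $u+\e$ and sends each $v$ to a series with constant term $v$. Indeed, these conditions define it on $E(u)$. By Hensel's lemma it extends uniquely to the elements of $\fl{E,u}$ separable over $E(u)$, and it sends them into $\fl{E,u}[[\e]]$. It then extends uniquely to the rest of $\fl{E,u}$ by taking $p$-th roots. For $v\in\fl{E,u}$ we call
\[(v|u)_E=\tau_{E,u}(v)-v\]
the \emph{germ} of $v$ with respect to $u$ over $E$.

\begin{lemma}\label{l:germ}
Let $u\notin E$ and $v,w\in\fl{E,u}$.
\begin{enumerate}
\item[(i)] The coefficients of $(v|u)_E$ lie in $\fl{E,u}$.
\item[(ii)] \emph{(Base change.)} If $E_0\subseteq E$ is a flat and $v\in\fl{E_0,u}$, then $(v|u)_E=(v|u)_{E_0}$.
\item[(iii)] \emph{(Chain rule.)} If $v\notin E$, then $(w|u)_E=(w|v)_E\circ(v|u)_E$.
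\item[(iv)] If $v\in E$, then $(v|u)_E=0$. Otherwise $(v|u)_E\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The construction gives (i), and uniqueness gives (ii). For (iii), compose $\tau_{E,v}$ with the substitution $\e\mapsto(v|u)_E$. The result agrees with $\tau_{E,u}$ on $E(v)$ and has the same constant terms. So the two maps are equal, again by the uniqueness of Hensel lifts and of $p$-th roots.

For (iv), let $v\notin E$. Write the irreducible relation between $u$ and $v$ over $E$ as $P(u^r,v^s)=0$, where $r$ and $s$ are powers of $p$ chosen as large as possible. Both partial derivatives of $P$ are nonzero, so $u^r$ and $v^s$ are separable over each other. Thus $(v^s|u^r)_E$ and $(u^r|v^s)_E$ lie in $L[[\e]]$. They are mutually inverse by (iii), so they lie in $\Gamma_0$. Finally $(v|u)_E=\e^{1/s}\circ(v^s|u^r)_E\circ\e^r$.
\end{proof}

The geometry can detect one property of the coefficients of a germ.

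\begin{lemma}\label{l:meet}
Let $u,v$ be independent, $u\notin E$ and $v\in\fl{E,u}$. The coefficients of $(v|u)_E$ lie in $\fl{u,v}$ if and only if $E\cap\fl{u,v}\neq K$.
\end{lemma}

\begin{proof}
Put $f=(v|u)_E$. If $E\cap\fl{u,v}$ contains a point $E_0$, then $\fl{E_0,u}=\fl{u,v}$. So $f=(v|u)_{E_0}$ has its coefficients in $\fl{u,v}$.

Conversely, suppose that $f$ has its coefficients in $\fl{u,v}$. The polynomials in $L[U,V]$ vanishing at $(u+\e,v+f)$ form a prime ideal. This ideal meets $L[U]$ trivially, and it contains a nonzero $P_0\in E[U,V]$. Hence it is principal. Choose a generator $P$ with one coefficient equal to $1$. As $P$ divides $P_0$, its coefficients are algebraic over $E$, so they lie in $E$. Among polynomials of degree at most $\deg P$ with the same normalization, $P$ is the only solution of $P(u+\e,v+f)=0$. This is a linear system over $\fl{u,v}$, so the coefficients of $P$ also lie in $\fl{u,v}$. Since $P(u,v)=0$, they cannot all lie in $K$.
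\end{proof}

\begin{lemma}\label{l:comm}
Suppose that $f,g\in\Gamma_0$ commute and $\lambda=f'(0)$ is not a root of unity. Then the coefficients of $g$ lie in the field generated by $g'(0)$ and the coefficients of $f$.
\end{lemma}

\begin{proof}
Let $g=\sum g_n\e^n$. For $n\geq2$, comparing coefficients of $\e^n$ in $f\circ g=g\circ f$ expresses $(\lambda^n-\lambda)g_n$ as a polynomial in $g_1,\dots,g_{n-1}$ and the coefficients of $f$.
\end{proof}

\begin{lemma}\label{l:frob}
Let $\rho\colon L\to L$ be a field embedding with $\fl{\rho(x)}=\fl{x}$ for all $x$. Then there is $q\in p^{\Z}$ such that $\rho(x)=x^q$ for all $x$.
\end{lemma}

\begin{proof}
For $x\notin K$ put $f_x=(\rho(x)|x)_K\in\Gamma$. Let $x,y$ be independent. The flat $E=\fl{x-y}$ contains $\rho(x)-\rho(y)$, and $(y|x)_E=\e$, so $f_x=f_y$. Hence all the $f_x$ are equal to one series $f$, of order $q$ say. Now compute $(\rho(xy)|x)_{\fl{y}}$ in two ways. It equals $\rho(y)f(\e)$ because $\rho(y)\in\fl{y}$, and it equals $f(y\e)$ by the chain rule. The leading terms give $\rho(y)=y^q$. This holds for all $y\notin K$, and these elements generate $L$.
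\end{proof}

\section{Isomorphisms of $\GG(L/K)$}
\label{s:iso}

\begin{theorem}\label{t:emb}
Let $F\colon\GG(L/K)\to\GG(L'/K')$ be an isomorphism, and assume that $\chr L>0$ or $\chr L'=0$. Then there is a field embedding $\sigma\colon L\to L'$ with $F\fl{t}=\fl{\sigma(t)}$ for all $t\in L$.
\end{theorem}

\begin{proof}
Here $\Gamma$ and $\Gamma_0$ are the groups over $L'$, and substitution is written as a product. For each $x\in L\setminus K$ choose $x^*\in L'$ with $F\fl{x}=\fl{x^*}$. For a flat $E$ of $L$ and $x,y\notin E$ with $y\in\fl{E,x}$, put
\[[y|x]_E=(y^*|x^*)_{F(E)}\in\Gamma.\]
These series obey base change and the chain rule, and $[y|x]_E$ has coefficients in $F\fl{E,x}$. For independent $x,y$ let
\[\alpha(y,x)=[y|x]_{\fl{y-x}}.\]
This series has coefficients in $F\fl{x,y}$, and $\alpha(x,y)=\alpha(y,x)^{-1}$.

\begin{claim}
For a suitable choice of the $x^*$ there are $\beta_x\in\Gamma_0$ such that $\alpha(y,x)=\beta_y^{-1}\beta_x$ for all independent $x,y$.
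\end{claim}

If $x,y,z$ are independent, the chain rule over $\fl{x-y,y-z}$ gives
\begin{equation}\label{e:cocycle}
\alpha(z,y)\alpha(y,x)=\alpha(z,x).
\end{equation}
The same holds if they are only pairwise independent: take $w\notin\fl{x,y,z}$ and write each of the three terms as $\alpha(\cdot,w)\alpha(w,\cdot)$.

Now fix $w\notin K$. For $x\notin\fl{w}$ put $\beta_x=\alpha(w,x)$. For $x\in\fl{w}\setminus K$ put $\beta_x=\beta_y\alpha(y,x)$ with any $y\notin\fl{w}$. By \eqref{e:cocycle}, two independent choices of $y$ give the same value, and any two choices can be compared with a third. Then $\alpha(y,x)=\beta_y^{-1}\beta_x$, either by \eqref{e:cocycle} or by definition. Finally, if $\beta_x$ has order $q$, replace $x^*$ by $(x^*)^q$ and $\beta_x$ by $\beta_x\circ\e^{1/q}$. This proves the claim.

\medskip

We use the $\beta_x$ as local coordinates and set $\{y|x\}_E=\beta_y[y|x]_E\beta_x^{-1}$. Base change and the chain rule still hold, and now
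\begin{equation}\label{e:transl}
\{y|x\}_E\text{ is the identity whenever $x,y$ are independent and $y-x\in E$.}
\end{equation}

\begin{claim}
Let $t\in L^*$, let $E$ be a flat containing $t$, and let $b\notin E$. Then $m(t)=\{tb|b\}_E$ depends only on $t$, and $m$ is a homomorphism $L^*\to\Gamma_0$.
\end{claim}

By base change $m(t)$ does not depend on $E$. Let $c\notin\fl{t,b}$ and take $E=\fl{t,b-c}$. This flat contains $tb-tc$, so \eqref{e:transl} gives
\[\{tc|c\}_E=\{tc|tb\}_E\,\{tb|b\}_E\,\{b|c\}_E=\{tb|b\}_E.\]
Any two choices of $b$ can be compared with a common $c$, so $m(t)$ is well defined. For $s,t\in L^*$ take $E=\fl{s,t}$ and $b\notin E$. Then
\[m(st)=\{stb|tb\}_E\,\{tb|b\}_E=m(s)m(t).\]
If $\chr L'=0$, then $\Gamma=\Gamma_0$. Otherwise $\Gamma/\Gamma_0\cong\Z$ and, by assumption, $\chr L>0$. Then $L^*$ is $p$-divisible, so it has no nontrivial homomorphism to $\Z$. In both cases $m(L^*)\subseteq\Gamma_0$.

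\medskip

Define $\sigma(t)=m(t)'(0)$ for $t\neq0$, and $\sigma(0)=0$.

\begin{claim}
The map $\sigma$ is a field embedding.
\end{claim}

Only additivity is left. Let $s,t\in L^*$, and suppose first that $s/t\notin K$. Take $b\notin E=\fl{s,t}$ and put $x=sb$, $y=tb$, $z=x+y$. These three elements are pairwise independent and span a line. So $(x^*,y^*,z^*)$ is a generic zero of an irreducible polynomial $P$ over $K'$. As $K'$ is perfect, the gradient of $P$ at this zero does not vanish.

Apply the homomorphisms $\tau_{F\fl{y},x^*}$, $\tau_{F\fl{x},y^*}$ and $\tau_{F(E),b^*}$ to the equation $P(x^*,y^*,z^*)=0$. They move $(x^*,y^*,z^*)$ by
\[\bigl(\e,\ 0,\ \beta_z^{-1}\beta_x\bigr),\qquad\bigl(0,\ \e,\ \beta_z^{-1}\beta_y\bigr),\]
\[\bigl(\beta_x^{-1}m(s)\beta_b,\ \ \beta_y^{-1}m(t)\beta_b,\ \ \beta_z^{-1}m(s+t)\beta_b\bigr),\]
respectively. All entries are ordinary power series. Their coefficients of $\e$ form three vectors orthogonal to the gradient, and these vectors are therefore linearly dependent. After the coordinates are multiplied by $\beta_x'(0)$, $\beta_y'(0)$, $\beta_z'(0)$, the vectors become nonzero multiples of
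\[(1,0,1),\qquad(0,1,1),\qquad(\sigma(s),\sigma(t),\sigma(s+t)).\]
Hence $\sigma(s+t)=\sigma(s)+\sigma(t)$. For arbitrary $s,t$ take $w\notin\fl{s,t}$. The case just proved gives
\[\sigma(w)+\sigma(s+t)=\sigma(w+s+t)=\sigma(w+s)+\sigma(t)=\sigma(w)+\sigma(s)+\sigma(t).\]

\begin{claim}
For every $t\in L$ we have $\fl{\sigma(t)}=F\fl{t}$.
\end{claim}

For independent $t,b$ consider the series
\[m_b(t)=\beta_b^{-1}m(t)\beta_b=\alpha(b,tb)\,[tb|b]_{\fl{t}}.\]
Its coefficients lie in $F\fl{t,b}$, and its linear coefficient is $\sigma(t)$. Let $t,b,y$ be independent. Then $\sigma(t)\in F\fl{t,b}\cap F\fl{t,y}=F\fl{t}$. For $c\in K$ it follows that $\sigma(c)=\sigma(t+c)-\sigma(t)$ lies in $F\fl{t}$ for every $t\notin K$, so $\sigma(c)\in K'$.

It remains to show that $\sigma(t)\notin K'$. Suppose otherwise. The series $m_b(t)$ commutes with $m_b(y)$, since $L^*$ is commutative. Also $\sigma(y)$ is not a root of unity, since $\sigma$ is injective. By Lemma \ref{l:comm}, the coefficients of $m_b(t)$ lie in $F\fl{b,y}$. Put $E=\fl{t,y-tb}$. By \eqref{e:transl} we have $\{y|b\}_E=\{y|tb\}_E\{tb|b\}_E=m(t)$. Thus
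\[[y|b]_E=\alpha(y,b)\,m_b(t)\]
also has its coefficients in $F\fl{b,y}$. Lemma \ref{l:meet}, applied in $L'$, gives $F(E)\cap F\fl{b,y}\neq K'$. Hence $E\cap\fl{b,y}\neq K$. The same lemma, applied in $L$, now says that $(y|b)_E=t\e$ has its coefficient in $\fl{b,y}$. This contradicts the independence of $t,b,y$.
\end{proof}

\section{Definable sets in $\GG(L/K)$}
\label{s:def}

Fix $a\in L\setminus K$ and let $U=L\setminus\fl{a}$. Following \cite{EH2}, we represent $x\in U$ by the tuple of five distinct collinear points
\[j(x)=\bigl(\fl{x},\fl{x+a},\fl{xa},\fl{x+xa},\fl{a}\bigr),\]
and we put $\J_a=j(U)$. The map $j$ is injective. Indeed, if $j(x)=j(x')$, then $x'-x\in\fl{x}\cap\fl{x+a}=K$ and $x'/x\in\fl{x}\cap\fl{xa}=K$, which forces $x'=x$. None of the formulas in this section depends on $K$, $L$ or $a$.

\begin{proposition}\label{p:dom}
Let $b\in U$, and let $X,S,M,N$ be points on a line through $\fl{a}$, with $X\not\subseteq\fl{a,b}$. Then $(X,S,M,N,\fl{a})\in\J_a$ if and only if there are points
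\begin{align*}
D&\subseteq\fl{X,b}\cap\fl{S,b+a}, & Q&\subseteq\fl{X,b}\cap\fl{M,ba}\cap\fl{N,b+ba},\\
R&\subseteq\fl{D,a}\cap\fl{M,ba}, & T&\subseteq\fl{D,M}\cap\fl{N,b}
\end{align*}
such that $X,S,M,N,D,Q,R,T$ and the five points of $j(b)$ are all distinct.
\end{proposition}

\begin{proof}
For the tuple $j(x)$ take $D=\fl{x-b}$, $Q=\fl{x/b}$, $R=\fl{xa-ba}$ and $T=\fl{x+xa-b}$.

Conversely, suppose that such points exist, and put $\ell=\fl{X,a}$. We shall compute germs over the lines
\[\fl{S,b+a},\quad\fl{M,ba},\quad\fl{D,a},\quad\fl{Q,a},\quad\fl{D,M}.\]
Each of them lies in the plane $\fl{X,a,b}$ and meets $\ell$ in a single point, which is not $X$. For any generator $u$ of $X$, define $f,g\in\Gamma$ by
\[f=(b|u)_D,\qquad b\cdot g=(b|u)_Q.\]
Their coefficients lie in $\fl{X,b}$. The line $\fl{S,b+a}$ contains $D$, and the line $\fl{M,ba}$ contains $Q$. Computing over these two lines, where $b+a$ and $ba$ respectively stay fixed, we get
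\begin{equation}\label{e:S}
(a|u)_S=-f,\qquad(a|u)_M=\frac{a}{1+g}-a.
\end{equation}
So the coefficients of $f$ and $g$ also lie in $\ell$, and hence in $X$. The same is then true of $h=f\circ g^{-1}=\sum_nh_n\e^n$, where $n$ ranges over $\Z[1/p]$.

Let $v$ generate $M$ and put $\mu=(v|u)_{\fl{a}}$. The chain rule over $\fl{D,a}\supseteq R$ and over $\fl{Q,a}$ gives
\[a\cdot f=(ba|v)_R\circ\mu,\qquad ba\cdot g=(ba|v)_Q\circ\mu.\]
Eliminating $\mu$, we see that
\[a\cdot h\Bigl(\frac{\e}{ba}\Bigr)=(ba|v)_R\circ(ba|v)_Q^{-1}\]
has its coefficients in $\fl{M,ba}$. Therefore
\begin{equation}\label{e:M}
h_n\in X\quad\text{and}\quad h_na\in\fl{M,ba}\cap\ell=M\qquad\text{for all }n.
\end{equation}
Let $x$ be a nonzero coefficient of $h$. Since $a\notin M$, we have $x\notin K$. So $X=\fl{x}$ and $M=\fl{xa}$. It follows that
\[Q=\fl{x,b}\cap\fl{xa,ba}=\fl{x/b},\qquad N=\ell\cap\fl{Q,b+ba}=\fl{x+xa}.\]

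Now use the above with $u=x$, and write $f=\sum f_n\e^n$. We have $g=\e/x$, so $h_n=f_nx^n$. By \eqref{e:M}, $f_nx^{n-1}\in X\cap M=K$. On the other hand, over the line $\fl{D,M}\supseteq T$ the element $xa$ stays fixed, so $x+xa$ moves by $\e$ when $x$ does. Hence $f=(b|x+xa)_T$, and $f_n\in\fl{N,b}\cap X=K$. Together these facts give $f_n=0$ for $n\neq1$. So $f=c\e$ with $c\in K^*$. By \eqref{e:S} we have $(cx+a|x)_S=0$, that is, $cx+a\in S$. The given tuple is therefore $j(cx)$.
\end{proof}

The condition in Proposition \ref{p:dom} is first-order in the tuple $j(b)$, and it defines $\{j(x):x\notin\fl{a,b}\}$. Every $x\in U$ can be reached from $b$ in two such steps, through any $c\notin\fl{a,b}\cup\fl{a,x}$. So there is a formula $\theta(\overline{y},\overline{z})$ such that $\theta(j(b),\overline{z})$ defines $\J_a$ for every $b\in U$. Let $e_a$ be the class of $j(b)$ under the equivalence relation
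\[(\forall\overline{z})\ \bigl(\theta(\overline{y},\overline{z})\leftrightarrow\theta(\overline{y}',\overline{z})\bigr).\]
It is a single imaginary element of the geometry, it depends only on $a$, and $\J_a$ is definable over it.

\begin{proposition}\label{p:poly}
For every $P\in\Z[Z_1,\dots,Z_n]$, the set
\[\{(j(x_1),\dots,j(x_n)):x_1,\dots,x_n\in U,\ P(x_1,\dots,x_n)=0\}\]
is definable over $e_a$.
\end{proposition}

\begin{proof}
Call a pair $x,y$ \emph{free} if $a,x,y$ are independent. For a free pair, and for $c\in\{a,1+a\}$, we have
\begin{align*}
\fl{x-y}&=\fl{x,y}\cap\fl{x+a,y+a},\\
\fl{x-y+a}&=\fl{x-y,a}\cap\fl{x+a,y},\\
\fl{(x-y)c}&=\fl{x-y,a}\cap\fl{xc,yc},\\
\fl{x/y}&=\fl{x,y}\cap\fl{xa,ya},\\
\fl{xc/y}&=\fl{x/y,a}\cap\fl{xc,y},\\
\fl{x+ya}&=\fl{x,ya}\cap\fl{x-y,y+ya},\\
\fl{x/y+a}&=\fl{x/y,a}\cap\fl{x+ya,y}.
\end{align*}
In each case the two lines contain the point on the left and together span $\fl{a,x,y}$, so they meet only in that point. These equations compute $j(x-y)$ and $j(x/y)$ from $j(x)$ and $j(y)$. Thus subtraction and division of free pairs are definable on $\J_a$. Hence so are addition and multiplication of free pairs.

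Write $P$ as a sum of monomials with coefficients $\pm1$. Given $\overline{x}\in U^n$ and $w,w'\in U$, we try to compute $w'+wP(\overline{x})$ by operations on free pairs. First we multiply $w$ by the factors of each monomial, one at a time. Then we add the results to $w'$, or subtract them, one at a time. All pairs that occur are free provided that $w$, and then $w'$, avoids finitely many proper affine subspaces of $L$ as a vector space over $\fl{a}$. The field $\fl{a}$ is infinite, so such $w$ and $w'$ exist. Therefore $P(\overline{x})=0$ if and only if, for some $w,w'\in U$, this computation can be carried out and returns $w'$. This is a first-order condition.
\end{proof}

\section{The reconstruction of $L$ from $\GG(L/K)$}
\label{s:rec}

The following is \cite[Theorem 4.2]{Gi}, with $3$ in place of $5$. As in the proof given there, the parameter $a$ in (i) enters the geometry as the imaginary element coding the set $\J_a$, which is called $\J_1$ in \cite{Gi}. The parameter-free definability of $\bigcup_a\J_a$, an intermediate step in \cite{EH2,Gi}, is neither needed nor proved here.

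\begin{theorem}
Let $K\subset L$ and $K'\subset L'$ be arbitrary field extensions of transcendence degree at least $3$.
\begin{enumerate}
\item[(i)] For every $a\in L\setminus\widehat{K}$, the field $\widehat{L}^r$ is interpretable in $\GG(L/K)$ over the single parameter $e_a$, by formulas that do not depend on $K$, $L$ or $a$.

\item[(ii)] For every isomorphism $F\colon\GG(L/K)\to\GG(L'/K')$ there is a field isomorphism $\sigma\colon\widehat{L}^r\to\widehat{L'}^r$ which maps $\widehat{L}^r\cap\widehat{K}$ onto $\widehat{L'}^r\cap\widehat{K'}$ and satisfies $F\fl{x}=\fl{\sigma(x)}$ for all $x\in\widehat{L}^r\setminus\widehat{K}$. Consequently the two geometries are isomorphic exactly when the extensions $\widehat{L}^r\cap\widehat{K}\subset\widehat{L}^r$ and $\widehat{L'}^r\cap\widehat{K'}\subset\widehat{L'}^r$ are.

\item[(iii)] The natural homomorphism
\[\aut\bigl(\widehat{L}^r/\{\widehat{L}^r\cap\widehat{K}\}\bigr)\longrightarrow\aut(\GG(L/K)),\]
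defined on the automorphisms that preserve $\widehat{L}^r\cap\widehat{K}$ as a set, is surjective. In characteristic zero it is bijective. In positive characteristic its kernel is the infinite cyclic group generated by Frobenius.
\end{enumerate}
\end{theorem}

\begin{proof}
As explained in the introduction, we may assume that $L$ and $L'$ are perfect and that $K$ and $K'$ are relatively algebraically closed in them.

(i) The map $(j(x),j(y))\mapsto x-y$ sends $\J_a^2$ onto $L$. The preimages of equality and of the graphs of addition and multiplication are given by polynomial equations with integer coefficients. By Proposition \ref{p:poly} they are definable over $e_a$.

(ii) The assumption of Theorem \ref{t:emb} holds for at least one of $F$ and $F^{-1}$. So one of the fields embeds into the other, and their characteristics agree. The theorem then applies to both $F$ and $F^{-1}$, and it gives embeddings $\sigma\colon L\to L'$ and $\sigma'\colon L'\to L$ inducing them. By Lemma \ref{l:frob}, $\sigma\sigma'$ is a power of Frobenius, so $\sigma$ is onto. Since $F\fl{t}=\fl{\sigma(t)}$, we have $t\in K$ if and only if $\sigma(t)\in K'$. Conversely, an isomorphism of extensions clearly induces an isomorphism of geometries.

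(iii) Surjectivity follows from (ii). The maps $x\mapsto x^q$ with $q\in p^{\Z}$ preserve $K$ and fix every point, and by Lemma \ref{l:frob} they make up the whole kernel. They are pairwise distinct because $L$ contains an element transcendental over $K$.
\end{proof}

The bound $3$ cannot be lowered. The geometry $\GG(\Q(x,y)/\Q)$ is a single infinite line, so every permutation of its points is an automorphism, whereas $\Q(x,y)$ has only countably many automorphisms.

\begin{thebibliography}{99}

\bibitem{BB} W. Blaschke and G. Bol, \emph{Geometrie der Gewebe}, Springer, Berlin, 1938.

\bibitem{BY} T. Boege and G. Yashfe, \emph{Recognition of algebraic matroids is undecidable}, arXiv:2607.14907 (2026).

\bibitem{BDP} G. P. Bollen, J. Draisma and R. Pendavingh, \emph{Algebraic matroids and Frobenius flocks}, Adv. Math. 323 (2018), 688--719.

\bibitem{EH1} D. M. Evans and E. Hrushovski, \emph{Projective planes in algebraically closed fields}, Proc. London Math. Soc. (3) 62 (1991), 1--24.

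\bibitem{EH2} D. M. Evans and E. Hrushovski, \emph{The automorphism group of the combinatorial geometry of an algebraically closed field}, J. London Math. Soc. (2) 52 (1995), 209--225.

\bibitem{Gi} J. Gismatullin, \emph{Combinatorial geometries of field extensions}, Bull. London Math. Soc. 40 (2008), 789--800; arXiv:0903.1338.

\bibitem{HS} A. Hasson and D. Sustretov, \emph{Incidence systems on Cartesian powers of algebraic curves}, preprint (2017).

\bibitem{In} A. W. Ingleton, \emph{Representation of matroids}, in: Combinatorial Mathematics and its Applications, Academic Press, London, 1971, 149--167.

\bibitem{Ko} G. Koenigs, \emph{Recherches sur les int\'egrales de certaines \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) 1 (1884), Suppl., 3--41.

\bibitem{Pe} R. Pendavingh, \emph{Field extensions, derivations, and matroids over skew hyperfields}, arXiv:1802.02447 (2018).

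\bibitem{To} A. Topaz, \emph{Algebraic dependence and Milnor K-theory}, arXiv:2211.14665 (2022).

\end{thebibliography}

\end{document}
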